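\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\ii}{\mathfrak i}\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}\newcommand{\fz}{\mathfrak z}
\newcommand{\hol}{\mathfrak{hol}}\newcommand{\heis}{\mathfrak{heis}}
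\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pgl}{\mathfrak{pgl}}\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\hg}{\widehat{\mathfrak g}}\newcommand{\p}{\partial}
\newcommand{\spn}[1]{\langle#1\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\rad}{rad}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Simply-transitive hypersurfaces in $\C^4$]{Classification of non-tubular simply-transitive\\ Levi non-degenerate hypersurfaces in $\C^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $\C^3$, exactly one simply-transitive Levi non-degenerate hypersurface fails to be a tube. We solve the corresponding problem in $\C^4$. Every simply-transitive Levi non-degenerate $M^7\subset\C^4$ is either a tube over an affinely simply-transitive base, or belongs to one of 22 explicit families of non-tubular, Levi-indefinite hypersurfaces. For each family we find the exact parameter range and all equivalences. No list of 7-dimensional Lie algebras is used.
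\end{abstract}

\maketitle

\section{Introduction}

For a germ of real-analytic hypersurface $M\subset\C^{n+1}$, let $\hol(M)$ be the real Lie algebra of holomorphic vector fields whose real parts are tangent to $M$. The germ is \emph{homogeneous} if $\hol(M)$ is transitive on it, and \emph{simply-transitive} if moreover $\dim\hol(M)=\dim M$. It is \emph{tubular} if it is equivalent to $\{\Im z\in\mathcal S\}$ for a hypersurface $\mathcal S\subset\R^{n+1}$, the \emph{base}. All equivalences in this article are local biholomorphisms.

The homogeneous hypersurfaces in $\C^2$ were found by Cartan \cite{Ca}, and those in $\C^3$ in a long series of works that includes \cite{FK,DMeT,KL,L1,DMT}. The last step was the simply-transitive Levi non-degenerate case. By the theorem of Doubrov, Merker and The \cite[Thm.~1.1]{DMT}, such an $M^5$ is either a tube over an affinely simply-transitive surface, or the single model $\Im w=|\Im z_2-w\Im z_1|^2$.

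In $\C^4$, Loboda and his collaborators have studied orbits of 7-dimensional Lie algebras by working through parts of the lists of such algebras, which contain more than a thousand types \cite{L2,LAK,L3,AL,KaL}. In particular, Atanov and Loboda \cite{AL} found simply-transitive orbits of solvable algebras with 6-dimensional nilradical and only 3-dimensional abelian ideals. We know of no general result in this dimension. Here we determine all the non-tubular simply-transitive models.

\subsection{Main result}
Write $z_j=x_j+iy_j$ and $\p_j=\p/\p z_j$. Parameters are $\alpha,\beta\in\R$, $\gamma\in\C$ and $\epsilon=\pm1$. Put
\begin{gather*}
\zeta=z_4-\bar z_3-z_1\bar z_2,\qquad \Lambda(u)=\Re\big((1+i\beta)\log u\big),\qquad \eta=y_3+iy_4,\\
P=y_3-x_1y_2,\qquad Q=|y_2+z_1y_3|^2/y_1,\qquad \sigma=y_1y_4-y_2y_3,\qquad \Delta=x_1y_2-x_2y_1 .
\end{gather*}

\begin{theorem}\label{main}
A simply-transitive Levi non-degenerate hypersurface $M^7\subset\C^4$ is equivalent either to
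\begin{enumerate}
\item the tube over an affinely simply-transitive non-degenerate hypersurface in $\R^4$, or to
\item an entry of Table~\ref{T}.
\end{enumerate}
Conversely, every entry of Table~\ref{T} is simply-transitive, non-tubular, and Levi non-degenerate of indefinite signature. The only equivalence between entries is $\gamma\sim1+i\beta-\gamma$ in row {\rm A3}.
\end{theorem}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}\hline
Label&Hypersurface&Restrictions\\\hline\hline
A1&$|y_1^2z_4+iy_1(2z_3+\bar z_3)-3iy_2|^2=y_1^3$&\\
A2&$\Lambda(\zeta)=x_1$&\\
A3&$\Lambda(\zeta)=\Re(\gamma\log z_1)$&$\gamma\ne0,\,1+i\beta$\\
A4&$\Lambda(\zeta)=\alpha\log y_1$&$\alpha\neq0$, $(\alpha,\beta)\ne(\frac12,0)$\\
A5&$\Lambda(\zeta-z_1^2\bar z_1)=0$&\\\hline
B1&$y_4=y_2^2-2P^2/|z_1|^2+|z_1^\gamma|^2$&$\gamma\ne0$\\
B2&$y_4=y_2^2-2P^2/|z_1|^2+(\log|z_1|)^2$&\\
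B3&$y_4=y_2^2/y_1-3P^2/y_1^3+\epsilon y_1^\alpha$&$\alpha\ne0,1$\\
B4&$y_4=y_2^2/y_1-3P^2/y_1^3+\epsilon y_1\log y_1$&\\\hline
C1&$y_4=y_2^2/y_1+\alpha P^2/y_1^3$&$\alpha\ne0,-3$\\
C2&$|\eta-2z_1y_2+z_1^2\bar z_1|^2=\alpha(y_2-|z_1|^2)^3$&$\alpha\ne0,-\frac89$\\
C3&$\sigma+\Delta^2=\alpha(y_1^2+\epsilon y_2^2)^2$&$\alpha\ne0$\\
C4&$\sigma+\Delta^2=\epsilon y_1^\alpha$&$\alpha\ne0,1,2$\\
C5&$\sigma+\Delta^2=\epsilon y_1^\alpha\log y_1$&$\alpha\in\{1,2\}$\\
C6&$\sigma+\Delta^2=y_2^3/y_1+\alpha y_1^8$&$\alpha\ne0$\\\hline
D1&$(1-\epsilon|z_1|^2)y_2+2\Re(\bar z_1\eta)=\alpha|\eta-2\epsilon z_1y_2-\epsilon z_1^2\bar\eta|$&$\alpha>0$, $\epsilon\alpha^2\ne-1$\\
D2&$y_4=Q^\alpha$&$\alpha\ne0,\frac13$\\
D3&$y_4=\Re\big(\gamma\log(y_2+z_1y_3)\big)+\log y_1$&$\gamma\ne0$, $\Re\gamma\ne-1$\\
D4&$\sigma=\Delta^\alpha$&$\alpha\ne0,1,2$\\
D5&$\sigma\Delta=1+\Re(\gamma y_2^2/z_2^2)$&$\gamma\ne0$\\
D6&$y_4=x_2y_3-x_3y_2+\alpha Q$&$\alpha\ne0,-1$\\
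D7&$|(z_3-\bar z_4)(1+\epsilon|z_1|^2)+z_2\bar z_1|=\alpha|z_2|$&$\alpha>0$, $\epsilon\alpha^2\ne-1$\\\hline
\end{tabular}
\medskip
\caption{Germs are taken at generic points, with $y_1>0$ whenever $y_1$ occurs in a denominator, logarithm or real power, $\Delta>0$ in D4 and D5, and $1+\epsilon|z_1|^2>0$ in D1 and D7.}\label{T}
\end{table}

The isolated exception in $\C^3$ thus gives way to families with up to three real moduli. We do not enumerate the bases in case (1), nor decide which of their tubes have further symmetries. Individual entries of the table probably occur, in other coordinates, among the orbits computed in the works cited above. What is new is the completeness of the list and the exact determination of its symmetry algebras.

\subsection{Classification approach}
From \cite{DMT} we take the encoding of $M$ by a triple $(\fg_c;\fe,\ff)$, and the strategy of discarding a triple by exhibiting one more symmetry. Sorting by abelian ideals comes from \cite{KL,DMT}. Hypersurfaces arising as orbits of the symmetry group of a model manifold of higher codimension, as C2 does, were studied in \cite{BK,Z}.

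In each case we single out a nilpotent ideal, compute its normaliser among all holomorphic vector fields, and describe $M$ in the space of invariants of the ideal. After the preliminaries of \S\ref{S2}, this is done for algebras with a 4-dimensional abelian ideal (\S\ref{S3}), for the other solvable algebras (\S\ref{S4}), and for the other non-solvable ones (\S\ref{S5}). In contrast with $\C^3$, an abelian ideal of the largest possible dimension does not force $M$ to be a tube. In \S\ref{S6} we prove simple transitivity for all parameter values, by analysing a minimal Lie algebra properly containing the given one.

\section{Ideals and additional symmetries}\label{S2}

\subsection{Algebraic data}
Until the end of \S\ref{S5}, $(M,p)$ is simply-transitive and Levi non-degenerate, $\fg=\hol(M)$, and $\fn$ is the nilradical of $\fg$. A subscript $c$ denotes complexification. Since $\fg\cap i\fg=0$, the algebra $\fg_c$ acts faithfully and transitively on a neighbourhood $X$ of $p$ in $\C^4$. Let $\fe\subset\fg_c$ be the isotropy algebra at $p$, and let $\ff=\bar\fe$. Then $\dim\fe=3$ and $\fe\oplus\ff=C_c$, where $C=\ker\theta$ for some $\theta\in\fg^*$. The form $\theta([\cdot,\cdot])$ is non-degenerate on $C$; orthogonality in $\fg_c$ refers to this form.

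Conjugating $\fe$ in $\fg_c$ only moves the base point. So it suffices to realise one conjugate in coordinates and to list the hypersurface orbits of $\fg$. We also use that $\hol(M)_c$ is the symmetry algebra of the complexification $M^c\subset X\times\bar X$; see \cite[\S1.2]{DMT}.

For an ideal $\fj\subset\fg$, let $Y_\fj$ be the local space of $\fj_c$-orbits in $X$. Call $\fj$ \emph{totally real} if $\fe\cap\fj_c=0$.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] A non-zero ideal $\fj$ is not contained in $C$, and $\fg$ is transitive on $Y_\fj$.
\item[(b)] For an abelian ideal $\fa\neq0$ we have $2\dim(\fe\cap\fa_c)\le\dim\fa-1\le3$, and $\fg$ has an open orbit in $\PP(\fa^*)$.
\item[(c)] No non-zero derivation of $\fg$ preserves $\fe$.
\end{enumerate}
\end{lem}
\begin{proof}
An ideal inside $C$ is orthogonal to $C$, hence zero. So $T_pM+\fj_c(p)=T_pX$, which gives (a). The hyperplane $\fa\cap C$ of $\fa$ is isotropic, and its complexification contains $(\fe\cap\fa_c)\oplus(\ff\cap\fa_c)$. None of its non-zero elements is orthogonal to $\fg$, which says that the orbit of $[\theta|_\fa]$ is open. Finally, a derivation as in (c) generates analytic CR automorphisms of the local Lie group $M$ fixing $p$.
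\end{proof}

\begin{lem}\label{fT}
If $0\ne T\in\fg$ and $f$ is a non-constant holomorphic function, then $fT\notin\fg_c$. In particular, a 2-dimensional ideal of $\fg_c$ containing a non-zero real element meets $\fe$ trivially.
\end{lem}
\begin{proof}
Let $\rho$ define $M$ and put $\vartheta=i\p\rho$. A holomorphic field $\Xi$ lies in $\hol(M)$ if and only if $\vartheta(\Xi)$ is real on $M$. Suppose $fT=\xi+i\xi'$ with $\xi,\xi'\in\fg$; we may assume $f(p)=0$. For $Z=\xi-i\xi'$ we get $\vartheta(Z)=\bar f\vartheta(T)$, so $\vartheta(fZ)$ is real. Thus $fZ$ is a non-zero symmetry vanishing at $p$, which is impossible. The second claim follows because an ideal has constant rank on $X$.
\end{proof}

If an abelian ideal $\fa$ is not totally real, its isotropy lines define a non-constant equivariant holomorphic \emph{period map} $Y_\fa\to\PP(\fa_c)$. Recall that a curve spanning $\C\PP^k$ with at least two independent projective symmetries is a rational normal curve. (The symmetries act faithfully on the curve, so they contain $\aff(1,\C)$, and the curve is an orbit of a nilpotent matrix.)

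\begin{lem}\label{three}
Let $\fa$ be a 3-dimensional abelian ideal.
\begin{enumerate}
\item[(a)] If $\fa$ is not totally real, its period map has rank two. Hence $\fg/\fa$ embeds in $\pgl(\fa)$ and has an open orbit in $\PP(\fa_c)$.
\item[(b)] If $\fg$ is solvable without 4-dimensional abelian ideals, then $\fa$ is its own centraliser.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose the image is a curve. A 2-plane in $\fa_c$ contains a real vector, so by Lemma~\ref{fT} the curve is not a line. The image of $\fg$ in $\pgl(\fa)$ is transitive on it, so has dimension at least two. The curve is therefore a conic. It is real, being the only invariant smooth conic.

Write it as $q=0$ for a real quadratic form $q$. At $x\in X$, let $v(x)$ span the isotropy line, and let $n(x)\in\fa$ be $q$-orthogonal to $v(x)$ with $q(n)=\pm1$. Then $n$ is a section of constant length of the holomorphic line bundle $v^\perp/v$, so it is a holomorphic section. Thus $x\mapsto n(x)|_x$ is a holomorphic vector field, and it is tangent to $M$. By simple transitivity it equals $n(p)\in\fa$. Hence $n$, and with it $[v]$, is constant on $M$, a contradiction.

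(b) Otherwise take a minimal ideal $\fb/\fa$ of $\fg/\fa$ centralising $\fa$. It is abelian of dimension at most two, and $\fb$ is not abelian. So $\dim\fb=5$ and $[\fb,\fb]=\R T\subset\fa$. By (a), we may take $\fa=\spn{\p_2,\p_3,\p_4}$. The projections of $\fb_c$ to the $z_1$-line commute, so some $v\in\fb_c\setminus\fa_c$ is vertical. From $[\fb_c,v]=\C T$ we get $v\equiv f(z_1)T$ modulo $\fa_c$, with $f$ non-constant. This contradicts Lemma~\ref{fT}.
\end{proof}

\subsection{Levi forms}
We collect the Levi forms needed below.

\begin{lem}\label{slice}
Put $x=(x_1,x_2)$ and $y=(y_1,y_2)\ne0$. A hypersurface $\sigma=\phi(z_1,z_2)$ is Levi non-degenerate if and only if $\tau\mapsto\phi(x+\tau y)/\Im\tau$ has non-zero Laplacian at $\tau=i$. It is then indefinite.
\end{lem}
\begin{proof}
The vector $n=(0,0,y_1,y_2)$ is Levi-null, and $n^\perp$ is the hyperplane $(dz_1,dz_2)\in\C y$. The form induced on $n^\perp/n$ is the Levi form of $\Im w\,\Im\tau=\phi(x+\tau y)$ in $\C^2$, where $w=y_1z_4-y_2z_3$.
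\end{proof}

In the following rows, expansion to second order at the indicated point gives a Levi form proportional to the indicated diagonal form. Here $\alpha,\gamma\ne0$, and in D3 we allow a coefficient $\kappa$ in front of $\log y_1$.
\begin{equation}\label{levi}
\begin{array}{c|c|c}
\mathrm{C1}&(z_1,z_2,z_3)=(i,0,i)&(1,\ \alpha,\ -\alpha(\alpha+3))\\
\mathrm{C2}&z_1=0,\ \eta=1&(1,\ \alpha,\ -9\alpha-8)\\
\mathrm{D1}&z_1=0,\ \eta=1&(\alpha,\ 1+\epsilon\alpha^2,\ -1-\epsilon\alpha^2)\\
\mathrm{D2}&(z_1,z_2,z_3)=(i,i,0)&(1,\ -1,\ 3\alpha-1)\\
\mathrm{D3}&(z_1,z_2,z_3)=(i,i,0)&(1,\ -1,\ -\kappa-\Re\gamma)\\
\mathrm{D6}&(z_1,z_2,z_3)=(i,i,0)&(\alpha,\ 1+\alpha,\ -1-\alpha)\\
\mathrm{D7}&z=(0,1,\alpha,0)&(1,\ \epsilon,\ -\epsilon-\alpha^2)
\end{array}
\end{equation}

\section{Cases with a 4-dimensional abelian ideal}\label{S3}

\begin{prop}
If $\fg$ has a 4-dimensional abelian ideal $\fa$, then $M$ is as in Theorem~\ref{main}(1) or is one of {\rm A1--A5}.
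\end{prop}
\begin{proof}
If $\fa$ is totally real, take $\fa=\spn{\p_1,\dots,\p_4}$. Then $\fg$ consists of affine fields with real linear part, and we are in case (1).

Otherwise $Y_\fa$ is a curve, and by Lemma~\ref{basic}(b) the 3-dimensional algebra $\fh=\fg/\fa$ embeds in $\pgl(\fa)$. Let $W\subset\fa_c$ be the ideal spanned by the period curve $\Gamma$. By Lemmas~\ref{basic}(b) and \ref{three}(a), $W+\bar W=\fa_c$.

\emph{Case $\dim W=3$.} An element of $\fh$ that is scalar on $W$ is a real scalar on $W\cap\bar W$, hence scalar on $\fa$. So $\fh$ embeds in $\pgl(W)$ and $\Gamma$ is a conic. The stabiliser of a conic and a line has complex dimension at least two only if the line is tangent, and it is then solvable and acts faithfully on the line. Applied to the real line $\PP(W\cap\bar W)$, this embeds $\fh$ in $\pgl(2,\R)$ as a solvable subalgebra, which is absurd.

\emph{Case $\dim W=4$.} Now $\Gamma$ is a twisted cubic and $\fg=\fsl(2,\R)\ltimes S^3\R^2$. The weights of $\fa_c$ are odd, so $\fe$ is conjugate to the sum of a Borel subalgebra of $\fsl(2,\C)$ and the line it fixes. Thus $X$ is the space of 2-jets of sections of $\mathcal O(3)$, and a real cubic polynomial $F$ acts by $F(z_1)\p_2+F'(z_1)\p_3+F''(z_1)\p_4$. The invariants of $\fa$ are $z_1$ and $u=z_4-F''(z_1)$, where $F$ is the real cubic with 1-jet $(z_2,z_3)$ at $z_1$. Hermite interpolation gives
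\[y_1^2u=y_1^2z_4+iy_1(2z_3+\bar z_3)-3iy_2.\]
Since $u$ transforms like a section of $\mathcal O(-1)$, the orbits are $y_1|u|^2=\mathrm{const}$. This gives A1.

\emph{Case $\dim W=2$.} Here $\fa\cong\C^2$ and $\fh\subset\gl(2,\C)$. Choose coordinates with $W=\spn{\p_4,z_1\p_4}$, the conjugates of these fields being $\p_3,\p_2$. The invariants of $\fa$ are $z_1$ and $\zeta$. The normaliser of $\fa$ is spanned by $\gl(2,\C)$, under which $\zeta$ is a fibre coordinate of $\mathcal O(1)$, and by the vertical fields with coefficients holomorphic in $z_1$. The latter add to $\zeta$ an arbitrary function $f+\bar g+z_1\bar h$ with $f,g,h$ holomorphic, and only those in $\fa$ add zero. These functions form the kernel of the $\gl(2,\C)$-invariant operator $\phi\mapsto\phi_{z_1z_1\bar z_1}$.

The isotropy algebra of $z_1$ in $\fh$ acts on $\zeta$ by a complex affine field. Its orbit is not a straight line, since $M$ contains no complex surface. So the multiplier $\mu$ is not real, and the orbit is a spiral or a circle. Thus $M$ has an equation
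\[\Lambda(\zeta-\phi(z_1))=\psi(z_1),\qquad\text{where }\Re\big((1+i\beta)\mu\big)=0,\]
and the family of centres $\zeta=\phi$ is invariant. Let $\fh'$ be the image of $\fh$ in $\pgl(2,\C)$.

If $\phi_{z_1z_1\bar z_1}=0$, we make $\phi=0$. The scalar $\mu$ is then a symmetry, so $\dim\fh'=2$. Up to conjugacy, $\fh'$ consists of the translations, the complex dilations, or the real affine maps of $z_1$, and it changes $\psi$ by constants. This gives A2--A4 or constant $\psi$. Constant $\psi$ has more symmetries. So does A3 with $\gamma=1+i\beta$, because $z_1\mapsto1/z_1$ replaces $\gamma$ by $1+i\beta-\gamma$. Finally, A4 with $(\alpha,\beta)=(\frac12,0)$ is $\fsl(2,\R)$-invariant.

If $\phi_{z_1z_1\bar z_1}\ne0$, then $\fh$ contains no non-zero scalar, so $\fh'$ is $\mathfrak{su}(2)$, $\fsl(2,\R)$ or $\C\p_1+\R\lambda z_1\p_1$. In the first two cases the isotropy algebra acts on $\phi_{z_1z_1\bar z_1}$ with non-zero weight, which is impossible. In the third, $\phi_{z_1z_1\bar z_1}$ and $\psi$ are constant and $\mu=2\lambda+\bar\lambda$. Rescaling gives A5.
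\end{proof}

In A1--A5, the point $z_1$ and the tangent direction of the circle or spiral are local coordinates on $\PP(\fa^*)$. So $[\theta|_\fa]$ has an open orbit, and $\fa\cap C$ is perfectly paired with $C/(\fa\cap C)$. These hypersurfaces are therefore Levi non-degenerate. They are indefinite because $\fe\cap\fa_c$ is null.

\section{Solvable cases without 4-dimensional abelian ideals}\label{S4}

In this section $\fg$ is solvable and has no 4-dimensional abelian ideal. Let $\fp$ be the free 3-step nilpotent algebra on two generators:
\[[X_1,X_2]=X_3,\qquad[X_1,X_3]=X_4,\qquad[X_2,X_3]=X_5 .\]

\subsection{A key reduction}

\begin{prop}
Either $\fn\cong\heis_5$, or $\fg$ has an ideal isomorphic to $\fp$.
\end{prop}
\begin{proof}
The weights of $\fg_c/\fn_c$ on $\fn_c$ embed it in a maximal torus $\ft$ of derivations of $\fn_c$. Hence $\dim\fn\ge4$. If this embedding is onto and the weights of $\ft$ are distinct and non-zero, a Cartan subalgebra splits $\fg_c$ as $\fn_c\rtimes\ft$. Also $\dim(\fe\cap\fn_c)\ge\dim\fn-4$, with equality exactly when $\fe+\fn_c=\fg_c$.

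\emph{Case $\dim\fn=4$.} We need $\dim\ft\ge3$, so $\fn=\heis_3\oplus\R$. Let $e_1,e_2,e_3=[e_1,e_2],e_4$ be weight vectors. The centre of $\fn$ is totally real by Lemma~\ref{basic}(b), so $\fe\cap\fn_c$ is a non-central line. Then $\fe$ contains a conjugate of a generic element of $\ft$, and this line lies in one of the ideals $\spn{e_1,e_3}$, $\spn{e_2,e_3}$. This contradicts Lemma~\ref{fT}.

\emph{Case $\dim\fn=5$.} There are nine real nilpotent algebras $L_{5,k}$ of dimension five; we use the numbering of \cite{dG}. The abelian one is excluded by Lemma~\ref{basic}(b), and $L_{5,2}=\heis_3\oplus\R^2$ by Lemma~\ref{three}(b). Each of $L_{5,3},L_{5,7},L_{5,8}$ has a unique 4-dimensional abelian ideal, and $L_{5,6}$ has $\dim\ft=1$. Apart from $L_{5,4}=\heis_5$ and $L_{5,9}=\fp$, this leaves
\[L_{5,5}:\qquad[e_1,e_2]=e_3,\quad[e_1,e_3]=[e_2,e_4]=e_5,\]
with a split torus of weights $a,b,a+b,2a,2a+b$.

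The abelian ideals $\spn{e_2,e_3,e_5}$ and $\spn{e_3,e_4,e_5}$ are totally real by Lemma~\ref{three}(a). Indeed, an element of the torus is scalar on the first, and $\fg$ acts on the projectivised quotient of the second by $e_5$ through a real one-parameter group. Every 2-dimensional subalgebra of $\fn_c$ meets the second ideal. Hence $\fe\cap\fn_c$ is a line, and $\fe$ is conjugate to $\ft+\C e_1$. We realise this by
\[e_1=-z_2\p_3-z_3\p_4,\quad e_2=\p_2,\quad e_3=\p_3,\quad e_4=\p_1+z_2\p_4,\quad e_5=\p_4,\]
with $\ft$ diagonal. The hypersurface orbits that are not Levi-flat are $y_4=y_3^2/(2y_2)+(x_1+cy_1)y_2$. They have the additional symmetry $(c-i)\p_1$.

\emph{Case $\dim\fn\ge6$, with a 3-dimensional abelian ideal $\fa$.} By Lemma~\ref{three}(b), $\fn/\fa$ is the full algebra of strictly triangular matrices. Let $\Pi\subset\fa$ be its invariant plane. The preimage of $\operatorname{Hom}(\fa/\Pi,\Pi)$ is an ideal $\fa+\spn{\xi,\xi'}$ of $\fg$. If $[\xi,\xi']\notin\Pi$, it is isomorphic to $\fp$. Otherwise it is $L_{5,8}$, which is excluded as before.

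\emph{Case $\dim\fn\ge6$, without such an ideal.} Let $\fa$ be a maximal abelian ideal, so $\dim\fa\le2$, and let $\fc$ be its centraliser in $\fn$. Then $\fa$ is the centre of $\fc$. The second centre of $\fc$ commutes with $[\fc,\fc]$, so its intersection with $[\fc,\fc]+\fa$ is an abelian ideal and equals $\fa$. As $\fc$ is nilpotent, $[\fc,\fc]\subset\fa$.

By maximality, $\fc/\fa$ has no $\fg$-invariant line. So $\fg$ is not nilpotent, and $\fg=\fn+\R D$. Since $\dim\fn/\fc\le1$, the sum of the real generalised eigenspaces of $D$ in $\fc/\fa$ is a submodule. It would contain an invariant line if it were non-zero, so $\dim\fc/\fa$ is even. This forces $\fc=\fn$ and $\dim\fa=2$.

Now $\fe_0=\fe\cap\fn_c$ is 2-dimensional and abelian, and $\fe_0+\fa_c$ is an abelian ideal. By maximality it meets its conjugate in $\fa_c$, so $\fn_c=\fe_0\oplus\bar\fe_0\oplus\fa_c$. The real derivation of $\fn$ with eigenvalues $i,-i,0$ on these summands acts on $X=\exp\fn_c/\exp\fe_0$. It fixes $\exp(\fa_c)p$ pointwise, and this set meets every $\fn$-orbit. So it preserves each $\fn$-orbit, and is a symmetry of $M$ vanishing at $p$. This is a contradiction.
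\end{proof}

\subsection{Heisenberg ideals}\label{SH}
Let $\fb\cong\heis_5$ be an ideal with centre $\R T$. Put $V=\fb/\R T$, with symplectic form $\omega$, and $\fl=\fg/\fb$. The image $L\subset V_c$ of $\fe\cap\fb_c$ is isotropic, with $L\cap\bar L=0$. By Lemma~\ref{fT},
\begin{equation}\label{noeig}
L\text{ contains no common eigenvector of }\fl.
\end{equation}
If $\dim L=1$, then $\fe+\fb_c=\fg_c$ and \eqref{noeig} fails. So $L$ is Lagrangian, and $\fl$ acts simply transitively on the curve $Y_\fb$.

In a real Darboux basis, write $L(z_1)$ as the graph of a symmetric matrix $\Omega(z_1)$, indexed by $(3,2)$. In suitable coordinates, $\fb$ is spanned by $\p_2,\p_3,\p_4$ and the fields $\sum_k\Omega_{jk}\p_k+2z_j\p_4$. Its invariants are $z_1$ and
\[t=y_4-(y_3,y_2)(\Im\Omega)^{-1}(y_3,y_2)^{\top}.\]
So $M$ is given by $t=\psi(z_1)$. Evaluating at $y_2=y_3=0$ shows that it is non-degenerate exactly when $\psi_{z_1\bar z_1}\ne0$.

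On each fibre $\exp\fb_c/\exp L$, the function $t$ measures displacement along $iT$. Hence a conformally symplectic map preserving the family $L$ acts on $X$ and multiplies $t$ by its conformal factor. The vertical fields commuting with $\fb$ are $f(z_1)\p_4$, and they add harmonic functions to $t$. It therefore remains to find the curve $L$ and an $\fl$-semi-invariant form $\p\bar\p\psi$.

\begin{prop}\label{heis}
If $\fb=\fn$, then $M$ is {\rm B1} or {\rm B2}. If an ideal of $\fl$ is spanned by a regular nilpotent operator $N$ on $V$, and $L\cap\ker N^2=0$, then $M$ is {\rm B3} or {\rm B4}.
\end{prop}
\begin{proof}
Let $A$ span the isotropy algebra in $\fl_c$, and let $S\in\mathfrak{sp}(V_c)$ be its trace-free part. Then $SL\subset L$, and $A,\bar A$ span $\fl_c$.

Let $\fb=\fn$. Then $[S,\bar S]=0$ and $S$ is not nilpotent. By \eqref{noeig}, the eigenvectors of $S$ in $L$ have multiple eigenvalues. The spectrum is not $(0,0,\mu,-\mu)$, since a Lagrangian $L$ would then contain an eigenvector for $\pm\mu$. So after rescaling $A$, the operator $S$ has two eigenplanes with eigenvalues $\pm1$, and $\bar S$ is scalar on neither. The joint eigenvalues $\pm(1,1)$ have real eigenvectors $r_\pm$, while $(1,-1)$ and $(-1,1)$ have eigenvectors $q$ and $\bar q$. After rescaling these,
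\[L(z_1)=\spn{z_1r_++q,\ r_-+iz_1\bar q},\qquad\Omega=i\begin{pmatrix}z_1^2&2z_1\\2z_1&2\end{pmatrix},\]
where we use the basis $(r_+,\Re q;\,r_-,-2\Im q)$. The algebra $\fl$ acts by complex dilations of $z_1$, so $|z_1|^2\psi_{z_1\bar z_1}=c|z_1^\gamma|^2$. The real map $r_\pm\mapsto r_\mp$, $q\mapsto i\bar q$ reverses $\omega$ and sends $L(z_1)$ to $L(1/z_1)$. We may thus assume $c>0$, and obtain B1 or B2.

In the second situation, suppose $\fl$ is abelian. Then $S=aN+bN^3$ with $a\ne0$, contradicting \eqref{noeig}. So $\fl\cong\aff(1,\R)$, and up to a character $V$ is the module of polynomials in $s$ of degree at most three, with $N=d/ds$. The eigenvectors of $A$ are $(s-z_1)^k$, and we may assume $y_1>0$. By hypothesis
\[L(z_1)=\spn{(s-z_1)^3,(s-z_1)^2},\qquad\Omega=\begin{pmatrix}z_1^3/3&z_1^2/2\\z_1^2/2&z_1\end{pmatrix}.\]
Semi-invariance gives $\psi_{z_1\bar z_1}=cy_1^{\alpha-2}$. For $\alpha=0$ everything is $\fsl(2,\R)$-invariant. The other values give B3 and B4.
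\end{proof}

In all four rows $\Im\Omega$, and hence the Levi form, is indefinite.

\subsection{The ideal $\fp$}\label{SP}
Put $\fa=[\fp,\fp]$, $\fz=\spn{X_4,X_5}$ and $U=\fp/\fa$.

\begin{prop}
If $\fp$ is an ideal of $\fg$, then $M$ is one of {\rm B3, B4, C1--C6}.
\end{prop}
\begin{proof}
Every 2-dimensional subalgebra of $\fp_c$ meets $\fz_c$, and $\fz$ is totally real. So $\fe\cap\fp_c=\C v$ is a line, and $\fp_c$ is transitive on $X$. The outer derivations of $\fp$ are represented by $\gl(U)$ and $\operatorname{Hom}(U,\fz)$. The latter kill $\fa$, so by Lemma~\ref{three}(b) the 2-dimensional algebra $\fl=\fg/\fp$ embeds in $\gl(U)$.

\emph{Case $v\in\fa_c$.} Then $v$ is conjugate to a multiple of $X_3$. With $z=(z_1,z_2)$ and $w=(z_3,z_4)$, the algebra $\fp$ is generated by the fields $b\cdot\p_z+2\det(b,z)\,z\cdot\p_w$ for $b\in\R^2$. Its invariants are $y=(y_1,y_2)$ and $s=\sigma+\Delta^2$, and its centraliser is $\fz_c$. Modulo $\fp$, its normaliser thus consists of the generators of
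\[(z,w)\mapsto\big(Az,\ \det(A)Aw+Bz+c\big),\qquad A,B\text{ real},\ c\in\C^2 .\]
These maps multiply $s$ by $(\det A)^2$ and add to it any element of the space $\mathcal P$ spanned by the linear and quadratic forms in $y$. By Lemma~\ref{basic}(a), $\fl$ is transitive on $y$. So $M$ is $s=\phi(y)$, with $\phi$ of weight $\det^2$ under $\fl$ modulo $\mathcal P$.

If $\fl$ is a Cartan subalgebra, we can make $\phi$ homogeneous of degree four, and obtain C3. Otherwise $\fl$ is spanned by $E=y_1\p_{y_2}$ and $D=y_1\p_{y_1}+\lambda y_2\p_{y_2}$. Put $\alpha=2+2\lambda$. The condition $E\phi\in\mathcal P$ gives
\[\phi\equiv c_1y_2^3/y_1+c_2y_2^2/y_1+\phi_0(y_1)\pmod{\mathcal P}.\]
The condition $(D-\alpha)\phi\in\mathcal P$ gives $c_2=0$ and $(\lambda-3)c_1=0$. It also gives $\phi_0\equiv cy_1^\alpha$ if $\alpha\ne1,2$, and $\phi_0\equiv cy_1^\alpha\log y_1$ if $\alpha=1,2$. By Lemma~\ref{slice}, non-degeneracy means $c\ne0$ here, and $\phi\neq0$ in C3. Constant $\phi$ is $\fsl(2,\R)$-invariant. Diagonal rescalings now yield C4--C6.

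\emph{Case $v\notin\fa_c$, with $\fl$ a Cartan subalgebra.} Since $\fl$ contains the identity, $\fg=\fl\ltimes\fp$ is graded, and $\fe$ is conjugate to $\fl_c+\C v$ with $v\in U_c$ an eigenvector.

If $\fl$ is split, $\fp$ is generated by $\p_1+z_2\p_3$ and $z_1\p_2+\frac12z_1^2\p_3+2z_2\p_4$. Its invariants $y_1$, $P$, $y_4-y_2^2/y_1$ have weights $a$, $2a+b$, $a+2b$. This gives C1.

Otherwise $\fp$ is generated by the fields
\[b\big(\p_1+z_2(\p_3-i\p_4)\big)+\bar b\big(2iz_1\p_2+z_2(\p_3+i\p_4)+iz_1^2(\p_3-i\p_4)\big),\qquad b\in\C .\]
An element $\lambda$ of $\exp\fl=\C^\times$ multiplies the invariants $y_2-|z_1|^2$ and $\eta-2z_1y_2+z_1^2\bar z_1$ by $|\lambda|^2$ and $\lambda^2\bar\lambda$. This gives C2. The restrictions come from \eqref{levi}. The remaining orbits $P=0$ and $y_2=|z_1|^2$ are degenerate.

\emph{Case $v\notin\fa_c$, with $\fl$ containing a non-zero nilpotent element.} Choose the generators and a lift $E\in\fg$ of this element, corrected by a multiple of $X_1$, so that
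\begin{equation}\label{fil}
[E,X_1]\in X_2+\fa,\qquad[E,X_2]\in\fz,\qquad[E,X_3]\in\R X_5,\qquad[E,X_4]=X_5 .
\end{equation}
Then $\fn=\fp+\R E$, and $\fb=\spn{E,X_2}+\fa=\{\xi\in\fn:[\xi,[\fn,\fn]]\subset\fz\}$ is an ideal. The image of $v$ in $U_c$ spans an $\fl$-invariant line, so we may take $v\in X_2+\fa_c$. An element of $\fe$ lying over $E$ commutes with $v$. This forces it to lie in $\fb_c$, and then forces $[E,X_2]\in\R X_5$. Hence $\fb\cong\heis_5$. The operator $N=\ad X_1$ is regular nilpotent on $\fb/\R X_5$, with $\ker N^2=\fa/\R X_5$. Proposition~\ref{heis} applies.
\end{proof}

\section{Non-solvable cases without 4-dimensional abelian ideals}\label{S5}

Let $\fs$ be a Levi factor. If $\dim\fs=6$, then $\fg$ is reductive of rank three and has no contact form. So $\dim\fs=3$. If $\fs$ acts trivially on $\fn$, then $\fg=\fs\oplus\rad\fg$. Otherwise $\fn$ is $\R^2$, $\R^3$, $\heis_3$ or $\heis_3\oplus\R$. The first is impossible, since $\rad\fg/\fn$ would act faithfully by scalars. The last would give $\fg$ a 2-dimensional centre, contrary to Lemma~\ref{basic}(a). In the other two cases $\fg=(\fs\oplus\R D)\ltimes\fn$.

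The projection of $\fe+\ff$ to $\fs_c$ is onto. If $\fe$ projected onto $\fs_c$, then $\fe$ and $\ff$ would be Levi factors, and $C_c$ would lie in, hence equal, the proper ideal $[\fg_c,\fg_c]$. So $\fe$ projects onto a non-real Borel subalgebra $\fq\subset\fs_c$.

\subsection{Irreducible $\fn=\R^3$}
Here $D$ is a scalar, so $\fn$ is totally real and $\fe$ is conjugate to $\fq\oplus\C D$. Thus $X\subset\C\PP^1\times\C^3$, with the linear action on $\C^3$. On imaginary parts, $\fs$ preserves $y_2^2+\epsilon|\eta|^2$, and $z_1$ is a stereographic coordinate of a unit vector. The orbits of its isotropy algebra are the circular cones about this vector. The two sides of D1 are proportional to the axial component and to $\alpha$ times the length of the transverse component. So $M$ is D1, with the restrictions given by \eqref{levi}. The planar orbit $\alpha=0$ is degenerate.

\subsection{The case $\fn=\R^2\oplus\R e_3$}\label{S21}
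Here $\fs=\fsl(2,\R)$ and $D=\operatorname{diag}(a,a,b)$.

Suppose $\fn$ is totally real, say $\fn=\spn{\p_2,\p_3}\oplus\R\p_4$. Then $\fe$ is a lift of $\fq\oplus\C D$, classified up to conjugacy by $H^1(\fq\oplus\C D,\fn_c)$. The summand $\C^2$ has odd weights and contributes nothing. The summand $\C e_3$ contributes $0$ if $b\ne0$, and $\C^2$ if $b=0$. So $\fg/\fn$ acts linearly on $(z_2,z_3)$ and by M\"obius maps on $z_1$. Since $e_3\notin C$, it is transitive on $(z_1,y_2,y_3)$, and $M$ is a graph over these variables. In particular $a\ne0$.

If $b\ne0$, the action on $z_4$ is linear. The function $Q$ is $\fs$-invariant, and we get D2 with $\alpha=b/2a$.

If $b=0$, an element $g\in\mathrm{GL}(2,\R)$ with automorphy factor $j(g,z_1)$ adds $c_1\log j+c_2\log\det g$ to $z_4$. It multiplies $u=y_2+z_1y_3$ by $\det g/j$, and $y_1$ by $\det g/|j|^2$. Hence $M$ is $y_4=\Re(\gamma\log u)+\kappa\log y_1$, where $\gamma\ne0$ by non-degeneracy. View $(z_1,z_2,z_3)$ as a flag in $\C\PP^2$, namely the point $(z_2,z_3)$ and the line through it on which $z_2+z_1z_3$ is constant. Then
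\begin{equation}\label{flag}
2iu\text{ is the pairing of the line with the conjugate of the point.}
\end{equation}
So $\fsl(3,\R)$ changes $\Re(\gamma\log u)$ by pluriharmonic functions, and $\kappa=0$ gives additional symmetries. Scaling to $\kappa=1$ gives D3.

Suppose now that $\fn$ is not totally real, so $a\ne b$. With $z=(z_1,z_2)$ and $w=(z_3,z_4)$, we have $\fn=\spn{\p_3,\p_4,z\cdot\p_w}$. Its invariants are $z$ and $\sigma$, and $\Delta\ne0$. The isotropy algebra of $z$ in $\fg_c/\fn_c$ is $\spn{H,E}$, where $[H,E]=2E$, and $H$ has weights $m,m-2$ on $\fn_c/(\fe\cap\fn_c)$ with $m=b/(b-a)$. The first cohomology of this module, which classifies $\fe$, is one-dimensional for $m=0,4$ and zero otherwise.

The zero class gives a linear action and the orbits $\sigma=c\Delta^\alpha$, with $\alpha=(2a-b)/(2a-2b)$. Lemma~\ref{slice} requires $c\ne0$ and $\alpha\ne1,2$. For $\alpha=0$ the fields $\p_1,\p_2$ are further symmetries. This leaves D4.

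For $m=0$, the field $D$ acquires a term $ic\,z\cdot\p_w$, and the orbits are $\sigma=\Delta(c_1+c_2\log\Delta)$. For a real linear form $\ell$, consider
\begin{equation}\label{proj}
\ell(z)\,z\cdot\p_z+\ell(w)\,z\cdot\p_w .
\end{equation}
This field multiplies both $\sigma$ and $\Delta$ by $2\ell(x)$, while $i\ell(z)z\cdot\p_w$ changes $\sigma$ by $-\ell(x)\Delta$. A combination of the two is an additional symmetry.

For $m=4$, we have $D=-z\cdot\p_z+3w\cdot\p_w$, and the generator $z_1\p_2+z_3\p_4$ of $\fs$ acquires a term $2i\gamma z_2^{-3}\p_3$. The brackets are unchanged. The class is non-zero for $\gamma\neq0$, since this generator then has no zero over $z_1=0$. It annihilates $\sigma-\Re(\gamma y_2^2/z_2^2)/\Delta$, so the orbits are $\sigma\Delta=c+\Re(\gamma y_2^2/z_2^2)$. By Lemma~\ref{slice}, non-degeneracy means $c\ne0$. This gives D5.

\subsection{The case $\fn=\heis_3$}
Here $\fg=\gl(2,\R)\ltimes\heis_3$. If $\fn$ is totally real, $\fe$ is conjugate to $\fq\oplus\C D$ and $X\subset\C\PP^1\times\exp\fn_c$. The invariants of $\fs\ltimes\fn$ are $Q$ and $y_4-x_2y_3+x_3y_2$, which have the same weight under $D$. This gives D6.

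Otherwise let $\fe\cap\fn_c=\C v$, and let $T$ span the centre of $\fn$. Choose the complement $\gl(2,\R)$ to preserve $V=\fn\cap C$. Since $\fe\perp v$, the algebra $\fe$ is the sum of $\C v$ and the graph of a homomorphism $\fq\to\spn{D,T}_c$. If this homomorphism is not injective, then $\ad(\fq\cap\bar\fq)$ preserves $\fe$, contrary to Lemma~\ref{basic}(c).

So it is an isomorphism. Identify $\fg_c$ with the stabiliser of $\C r$ in $\mathfrak{sp}(4,\C)=S^2(V_c\oplus\spn{r,r'})$. For a suitable Darboux basis $(v,v';r,r')$ we then have
\[\fe=\spn{rv,\ v^2+r^2,\ vv'+rr'}.\]
This is the stabiliser in $\fg_c$ of the orthogonal splitting $\spn{v+r,v'+r'}\oplus\spn{v-r,v'-r'}$, that is, of a point of the affine quadric $\Sigma=\mathrm{SO}(5,\C)/\mathrm{SO}(4,\C)$. The same holds for $\ff$. So $M^c\subset\Sigma\times\Sigma$ is open in a level set of the scalar product, and has at least ten symmetries. This case does not occur.

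\subsection{Direct sums $\fg=\fs\oplus\fr$}\label{SD}
If $\fe\cap\fs_c\ne0$, it contains $[\fq,\fq]$, and again $\ad(\fq\cap\bar\fq)$ preserves $\fe$. So $\fe$ projects isomorphically onto a non-real subalgebra $\fe'\subset\fr_c$, in which $\fe\cap\fr_c=\C v$ is an ideal. The form $\theta([\cdot,\cdot])$ is non-degenerate on $\fr$, and $\fe'=v^\perp$ in $\fr_c$. Thus $\fr$ has no centre and no abelian ideal of dimension three, so $\fn$ is $\heis_3$ or $\R^2$.

If $\fn=\heis_3$, then $\fe'\cap\fn_c$ is a 2-dimensional ideal containing the centre $\C T$ of $\fn_c$. It contains $v$, because $v\in T^\perp=\fn_c$. This contradicts Lemma~\ref{fT}.

So $\fr_c=\fr_1\oplus\fr_2$ with $\fr_j\cong\aff(1,\C)$, and $v\notin\fn_c$. Then $\fe'+\fn_c=\fr_c$, so $\fe'\cap\fn_c$ is an ideal, say $[\fr_1,\fr_1]$. As $v$ is orthogonal to it and spans an ideal of $\fe'$, we get $\C v=\fr_2\cap\ker\theta$ and $\fe'=\fr_1\oplus\C v$. The line $\C v$ is not real, so conjugation swaps the summands, and $\fr=\aff(1,\C)$.

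Hence $X\subset\mathrm{SL}(2,\C)\times\C$. The algebra $\fs$ acts on the left, preserving a Hermitian form $(\,,)$ of signature $(1,\epsilon)$. The algebra $\fr$ acts on the right as a Borel subalgebra, and on the coordinate $z_4\in\C$ by the conjugate affine maps. For the columns $a,b$ of a matrix, put $m=(b,a)/(a,a)$. Then $\fr$ acts in the same way on $m$ and $\bar z_4$, and the orbits are $|(a,a)|\,|m-\bar z_4|=\alpha$. Setting $a=t(1,z_1)$, $b=(0,1/t)+z_3a$ and $z_2=\epsilon/t^2$ gives D7.

\medskip
This proves the first assertion of Theorem~\ref{main}.

\section{Simple transitivity of the models}\label{S6}

Now let $M$ be an entry of Table~\ref{T}. We have seen that it is a non-degenerate, indefinite orbit of a 7-dimensional algebra $\fg\subset\hol(M)$, with nilradical $\fn$. Its \emph{distinguished ideal} is $\fa$ in rows A, $\fb$ in rows B, $\fp$ in rows C, and $\fn$ in rows D.

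This ideal is preserved by all derivations of $\fn$. In A2 and A4 it is the only abelian hyperplane of $\fn$, and in A5 it is the centraliser of $[\fn,\fn]$. In B3, B4 and C4--C6, the relations \eqref{fil} hold, and they show that $\{\xi\in\fn:(\ad\xi|_\fn)^4=0\}=\fp\cup\fb$, where $\fb=\spn{E,X_2}+[\fp,\fp]$. In all other rows it equals $\fn$.

\subsection{Normalisers}

\begin{prop}\label{norm}
The normaliser of the distinguished ideal in $\hol(M)$ is $\fg$.
\end{prop}
\begin{proof}
Let $\Xi$ lie in the normaliser. We subtract elements of $\fg$ freely.

\emph{A1.} The field $\Xi$ preserves the twisted cubic and the centres and radii of the circles, so we may assume that it is vertical, commutes with $\fa$ and annihilates $u$. It is then given by a real cubic $F(s)$ depending on $z_1$, with $F_{\bar z_1}=k(s-z_1)^3$. The real cubic $F_{z_1\bar z_1}$ is divisible by $(s-z_1)^2$, hence zero. So $k=0$ and $\Xi\in\fa$.

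\emph{A2--A5.} The family of centres is preserved, so the normaliser modulo $\fa$ embeds in $\gl(2,\C)$. Its scalars are $\R\mu$ in A2--A4 and zero in A5. In A2--A4, a real subalgebra of $\pgl(2,\C)$ properly containing $\fh'$ is $\fsl(2,\R)$, or contains $\C\p_1+\R\lambda z_1\p_1$ with $\lambda\neq0$ (after $z_1\mapsto1/z_1$ if necessary). The first requires $(\alpha,\beta)=(\frac12,0)$, and the second requires constant $\psi$. In A5, a larger subalgebra contains all complex dilations. Their multipliers $2\lambda+\bar\lambda$ do not all preserve the spiral.

\emph{B1--B4.} In B1 and B2, the planes $L$ sweep out the quadric $\omega(v,Sv)=0$, so $\Xi$ commutes with $S$ and $\bar S$ on $V$. In B3 and B4, the stabiliser of the curve $L$ in $\mathfrak{sp}(V)$ is the maximal subalgebra $\fsl(2,\R)$, and only its affine part multiplies $\p\bar\p\psi$ by constants. So we may assume that $\Xi$ is vertical and scalar on $V$. As $\p\bar\p\psi\ne0$, the scalar vanishes, and $\Xi\in\fb$.

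\emph{C1, C2.} The fibres of $M$ over $z_1$ are tubes over surfaces which are neither cylinders nor translates of one another. So $[\fp,\fp]$ is its own centraliser in $\hol(M)$. Hence the normaliser modulo $\fp$ embeds in the stabiliser of $\C v$ in $\gl(U)$. For C2 this stabiliser is $\fl$. For C1 an additional element can be taken to be a weight vector, and is then $\frac12z_1^2\p_2+\frac13z_1^3\p_3+2z_3\p_4$. This field is tangent only for $\alpha=-3$.

\emph{C3--C6.} The normaliser modulo $\fp$ is the stabiliser of $\phi$ modulo $\mathcal P$ in $\gl(2,\R)$. Since $\fl\not\subset\fsl(2,\R)$, a larger stabiliser would contain a Borel subalgebra. Then $\phi$ would be congruent to a multiple of the fourth power of a linear form, which has weight $\det^2$ only if it vanishes.

\emph{D1.} The vertices of the cones are preserved, so $\Xi$ is linear on the fibres. The subalgebra $\fs\oplus\R D$ is maximal in $\gl(3,\R)$, and $\gl(3,\R)$ preserves no two-parameter family of non-degenerate cones. Finally, the cone determines $z_1$.

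\emph{D2, D3.} Put $y=(y_2,y_3)$. The field $\Xi$ acts by
\[\delta z_1=f(z_1),\qquad\delta y=Ay+by_4+c(z_1),\qquad\delta y_4=\ell(y)+ky_4+c'(z_1),\]
with $A,b,\ell,k$ constant and $c,c'$ harmonic. We may assume $A=0$. For D2, the part of the tangency condition that is odd in $y$ reads
\[\ell=2\alpha\,Q\big(\cdot\,,\ r^{2\alpha-1}b+r^{\alpha-1}c\big)\quad\text{for all }r=Q(y)\text{ and all }z_1.\]
So $Q^{-1}\ell$ is zero, constant ($\alpha=\frac12$) or harmonic ($\alpha=1$). But the entries of $Q^{-1}$ are eigenfunctions of the hyperbolic Laplacian with eigenvalue $2$. Hence $\ell=b=c=0$. The even part now gives $f=k=c'=0$. For D3, the function $y_4$ is transcendental over the rational functions of $y$, and its coefficient gives $b=k=0$. The terms of degrees $1,-1,0$ in $y$ then give $\ell=0$, $c=0$ and $f=c'=0$.

\emph{D4, D5.} The function $\sigma$ is a fibre coordinate of an affine line bundle over $Y_\fn$, modelled on $\fn/\Pi$, where $\Pi$ is the real plane determined by the isotropy line. The plane $\Pi$ is constant on the half-planes $\tau\mapsto x+\tau y$, and on them vertical fields act by harmonic functions. So the hyperbolic Laplacian of $M$ along these half-planes is a canonical section of $\fn/\Pi$. It equals $(\alpha-1)(\alpha-2)\Delta^\alpha$, with $\alpha=-1$ for D5.

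A subalgebra of $\gl(\fn)$ properly containing $\fs\oplus\R D$ contains the scalars, or $\p_1,\p_2$, or the fields \eqref{proj}. Since $\alpha\ne0,1$, none of these preserves the section. So we may assume $\Xi=f(z)\cdot\p_w$ with $\det(y,\Im f)=0$. Applying $\p\bar\p$ shows that $f$ is affine, and then $\Xi\in\fn$.

\emph{D6.} We may assume that $\Xi$ commutes with $\fn$ and is homogeneous under $D$. In degree $0$ it is $f(z_1)\p_1$, and tangency gives $f=0$. In degree $-2$ it lies in $\R\p_4$. In degree $-1$ it is a right translation by a holomorphic vector $(f_2,f_3)(z_1)$, and tangency reads
\[(1-\alpha)(f_2+z_1f_3)+(1+\alpha)(\bar f_2+z_1\bar f_3)=0 .\]
Differentiating in $\bar z_1$ shows that $f_2,f_3$ are constant. They vanish because $|1-\alpha|\ne|1+\alpha|$.

\emph{D7.} Over $(z_1,z_2)$, the invariant $z_3-\bar z_4$ runs over a circle of radius $R=\alpha|z_2|/(1+\epsilon|z_1|^2)$. So $\Xi$ acts on this invariant with a constant complex multiplier, and changes $\log R$ by a constant. Its projection therefore lies in $\fs+\C z_2\p_2$, and we may assume that $\Xi$ is vertical. The centre of the circle is not pluriharmonic, so the multiplier vanishes and $\Xi\in\fn$.
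\end{proof}

\subsection{Minimal overalgebras}
Suppose $\fg\ne\hol(M)$. Since $\hol(M)$ is finite-dimensional, we can choose $\hg\subset\hol(M)_c$ in which $\fg_c$ is a maximal subalgebra. Put $\fn'=[\fg,\rad\fg]\subset\fn$. We use two classical facts \cite[Ch.~I \S5, Ch.~VIII \S10]{Bo}. The ideal $\fn'$ acts nilpotently on every finite-dimensional $\fg$-module. A maximal subalgebra of a complex semisimple Lie algebra is semisimple or parabolic.

\begin{lem}\label{over}
One of the following holds.
\begin{enumerate}
\item[(i)] $\fn_c$ is an ideal of $\hg$.
\item[(ii)] Some $0\ne\Xi\in\hg$ commutes with $\fn'$ and satisfies $[\xi,\Xi]=c\,\Xi$ for some $\xi\in\fn$ and $c\ne0$.
\item[(iii)] There is an ideal $\ii\subset\fg_c$ of $\hg$ such that $\hg/\ii$ is $\fsl(2,\C)$, $\fsl(3,\C)$ or $\mathfrak{sp}(4,\C)$, and $\fg_c/\ii$ is a maximal parabolic subalgebra.
\end{enumerate}
\end{lem}
\begin{proof}
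If $\fn$ has a non-zero weight on $\hg$, the $\fn'$-invariants in the corresponding generalised weight space give (ii). So assume that $\fn$ acts nilpotently, and let $R=\rad\hg$.

If $R\not\subset\fg_c$, Engel's theorem gives $\Xi\in R\setminus\fg_c$ with $[\fn,\Xi]\subset\fg_c$. Then $[\fn,\Xi]\subset\fg_c\cap[\hg,R]\subset\fn_c$, and (i) follows by maximality.

If $R\subset\fg_c$, then $\fg_c/R$ is semisimple or parabolic. In the first case $\fn_c$ is the nilradical of $R$, which gives (i). The second gives (iii), since $\dim\fg=7$.
\end{proof}

\begin{prop}
Every entry of Table~\ref{T} has $\hol(M)=\fg$.
\end{prop}
\begin{proof}
Alternative (i) contradicts Proposition~\ref{norm}.

\smallskip\emph{Alternative (ii).} In A2 we have $\fn'=\fa$, and Proposition~\ref{norm} applies. In all other rows except D3, the ideals $\fn'_c$ and $\fn_c$ have the same orbits. Indeed, either $\fn'=\fn$, or $\fn'$ contains a copy of $\fp$ with transitive complexification (A5, B3, B4, C), or $\fn'$ misses just one of $r_\pm$ (B1). Since $\Xi$ preserves these orbits as a foliation, $\Xi=[\xi,\Xi]/c$ is tangent to them. At a point where $\Xi\ne0$, correct $\xi$ by an element of $\fn'_c$ so that it vanishes there. Its linearisation on the orbit is nilpotent, yet has a non-zero eigenvalue. This is a contradiction.

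In D3 we may write $\Xi=e^{cz_4}\Xi_0$, and its conjugate in $\hol(M)_c$ is $e^{\bar cz_4}\Xi_1$, where the coefficients of $\Xi_0,\Xi_1$ depend only on $z_1$. With $u=y_2+z_1y_3$ and $\vartheta$ as in Lemma~\ref{fT}, tangency reads
\[u^{ic\gamma}\,\bar u^{ic\bar\gamma}\,y_1^{2ic}\,\vartheta(\Xi_0)=\overline{\vartheta(\Xi_1)}\ne0 .\]
Each $\vartheta(\Xi_j)$ is a combination of $1,\ \bar u/u,\ 1/u,\ 1/\bar u$, whose coefficients are Laurent polynomials in $y_1$ over the holomorphic functions of $z_1$. Comparing monomials gives $(ic\gamma,ic\bar\gamma)=(k,-k)$ for an integer $k\neq0$. So $c$ is real. Comparing coefficients gives $F=y_1^{-2ic}\bar G$ for non-zero $F,G$ of the above kind, which we may take to be polynomial in $y_1$. A high power of $\p_{\bar z_1}$ kills $F$. It does not kill the lowest term in $y_1$ on the right, because $2ic\notin\mathbb Z$. So (ii) is impossible.

\smallskip\emph{Alternative (iii) for solvable $\fg$.} Here $\hg=\fsl(2,\C)\ltimes\ii$ and $\fg_c=\spn{H,E_0}\ltimes\ii$, with $E_0$ nilpotent. The nilradical $\fj$ of $\ii$ is an ideal of $\hg$, and $\fn_c=\C E_0\oplus\fj$.

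In A3, $\fn$ is abelian. So $\fsl(2,\C)$ acts trivially on $\fj$, and $H$ has rank one on $\fa_c$. But the four weights of $\fa_c$ satisfy a relation with the non-zero coefficients $\gamma$, $1+i\beta-\gamma$ and their conjugates. This is a contradiction.

In the other rows, the centre of $\fn$ lies in $[\fn,\fn]$. So $\fsl(2,\C)$ acts non-trivially on $\fj$, hence on $\fj/[\fj,\fj]$, and therefore $[\fj,\fj]\ne[\fn,\fn]_c$. This excludes B1 and B2. Also $\fj$ is not $\heis_3(\C)\oplus\C$, for then its centre would be central in $\fn_c$ without lying in $[\fn,\fn]_c$. This excludes C1--C3. In A2 and A4 it leaves only $\fj=\fa_c$, contrary to Proposition~\ref{norm}.

In A5, the condition $[\fj,\fj]\ne[\fn,\fn]_c$ forces $\fj\supset\fa_c$. Either $\fa_c$ is the only abelian hyperplane of $\fj$, and Proposition~\ref{norm} applies, or $\fj\cong\heis_3(\C)\oplus\C^2$. In the latter case the irreducible submodules of $\fj$ have dimension at most two, so $(\ad E_0)^2=0$ on $\fn_c$. In A5 this holds only for elements of $\fa_c$.

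In the remaining rows \eqref{fil} holds. Every ideal of codimension one in $\fn_c$ other than $\fp_c$ and $\fb_c$ is filiform, and so has solvable derivation algebra. By Proposition~\ref{norm}, only two cases are left. If $\fj=\fp_c$ in B3 or B4, then $\fsl(2,\C)$ is irreducible on $U_c$ and yet preserves the line defined by $v$. If $\fj=\fb_c$ in C4--C6, then $E_0$ is regular nilpotent on $\fb_c/\C X_5$, which is therefore the module of binary cubics. The image of $\fe\cap\fb_c$ has dimension at most two, so it is invariant under a Borel subalgebra. Hence it contains a cube $\ell^3$ and consists of multiples of $\ell^2$. It also contains $v$, which is divisible by $\ell_0^2$, where $X_4=\ell_0^3$. So $\ell$ is proportional to $\ell_0$, and $\fe$ meets $\fz_c$. Both cases are impossible.

\smallskip\emph{Alternative (iii) for non-solvable $\fg$.} The algebra in A1 is perfect and has no parabolic quotient.

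The case $\hg/\ii=\mathfrak{sp}(4,\C)$ can arise only in D1 and D6, with $\ii=0$. There $\fe$ contains a Cartan subalgebra of $\hg$. So the isotropy algebra of $\hg$ on $X$ is the sum of $\fe$ and the opposite nilradical, which is a Borel subalgebra. The same holds on $\bar X$. These two Borel subalgebras intersect in dimension three, so they share a Cartan subalgebra and one simple root $\alpha_0$, and their sum misses only the root $-\alpha_0$. The highest root vector of the first then lies in the Levi kernel, a contradiction.

If $\hg/\ii=\fsl(3,\C)$, then $\ii$ is a central line, so we are in D3. As in the previous paragraph, $\hg$ acts on $(z_1,z_2,z_3)$ and on the conjugate variables with Borel isotropy, that is, by the projective action on flags. It preserves $\p\bar\p$ of the right-hand side of D3. By \eqref{flag} it then preserves $\p\bar\p\log y_1$, and so the foliation $z_1=\mathrm{const}$. But the slope of a line is not a projective notion.

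If $\hg/\ii=\fsl(2,\C)$, we are in D2--D5 or D7, and $\hg=\ii\oplus\fs'$ with $\fs'\cong\fsl(2,\C)$. In D2--D5, $\ii=\fsl(2,\C)\ltimes\C^2$ and $a=0$, which happens only in D4. There $\ii$ is transitive on $X$, and its isotropy line has a 3-dimensional normaliser. So the centraliser of $\ii$ is 2-dimensional and cannot contain $\fs'$.

In D7 we may take $\ii=\fs_c\oplus\fr_2$. Commuting with $\ii$ and containing $\fr_1$, the algebra $\fs'$ acts on $X$ by right translations of $(a,b)$, and on $\bar X$ by M\"obius maps of $\bar z_4$. In the notation of \S\ref{SD}, define $m'$ by $(b-m'a,\,b-\bar z_4a)=0$. Then $M^c$ is given by
\[\frac{m-\bar z_4}{m'-m}=\epsilon\alpha^2 .\]
The three points $\bar z_4,m,m'$ are distinct, and $\fs'$ moves them by a common M\"obius map. It therefore does not preserve this ratio.
\end{proof}

\subsection{Conclusion}
A tube has a totally real 4-dimensional abelian subalgebra $\fc\subset\hol(M)$. By Borel's fixed point theorem, a maximal solvable subalgebra of $\hol(M)_c$ then has a 4-dimensional abelian ideal. In rows B and C, the nilradical has no such ideal. In rows D, the nilradical of a maximal solvable subalgebra is 3-dimensional, or 4-dimensional and non-abelian. So these rows are non-tubular.

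In rows A we would have $\fc\ne\fa$, so the image of $\fc$ in $\fh$ is abelian, of dimension $k\geq1$, and kills a subspace of $\fa$ of dimension $4-k$. This is impossible in A1. In A2--A5 the action is complex linear, so $k\ge2$ and a complex line is killed. The only candidate is the algebra of translations in A5, whose lifts to $\fg$ never commute. Hence no entry is tubular.

Finally, an equivalence of two entries identifies their symmetry algebras and distinguished ideals. The case distinctions in \S\S\ref{S3}--\ref{S5} are intrinsic, so the two entries lie in the same row. It remains to inspect the freedom left in each normal form.

In A2--A5, the equivalence induces an element of $\mathrm{GL}(2,\C)$. It preserves the pitch $\beta$ and normalises $\fh'$, and only $z_1\mapsto1/z_1$ in A3 changes a parameter.

In rows B, it induces a conformally symplectic map preserving the curve $L$. Up to scalars this map lies in $\exp\fl$, except for the involution $z_1\mapsto1/z_1$ in B1 and B2, which was used to fix the sign of $\p\bar\p\psi$.

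In C3--C6, it induces an element of $\mathrm{GL}(2,\R)$ normalising $\fl$. This preserves $\alpha$ and $\epsilon$ in C3--C5, and preserves $c_1^2c$ in C6.

In the other rows, we may assume, after an inner automorphism and a central correction of $D$ in D3, that it preserves the chosen complement of $\fn$. It is then a product of rescalings of the summands of $\fn$ and of the outer automorphism of $\fsl(2,\R)$. The latter is excluded by the inequalities in the caption of Table~\ref{T}. The rescalings that preserve the normal form leave its parameters unchanged.

This completes the proof of Theorem~\ref{main}.

\end{document}
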